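\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problemA}{Problem A}
\newtheorem*{problemB}{Problem B}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{Cof}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lp}{\mathrm{Lin}_+}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}
\biboptions{round}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Uniqueness for Mixed Problems of Nonlinear Elastostatics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Rosakis's uniqueness theorem for isotropic elastic bodies under homogeneous displacement and dead-load boundary data. One application of Piola's identity replaces the case analysis of the original argument, and removes the restriction to two and three dimensions. The companion results for anisotropic bodies and for pressure loads are proved as well.
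\end{abstract}
\end{frontmatter}

\section{Introduction}

\citet{ks} proved that a star shaped body, whose entire boundary follows a homogeneous deformation, has no smooth equilibrium other than that deformation. They assumed a stored energy that is rank-one convex, and strictly quasiconvex at the given state. \citet{r} carried their method over to bodies held on one part $\cD$ of the boundary and loaded on the remainder $\cL$, subject to a \emph{Partition Condition} on these two sets (Definition \ref{pc}). For uniqueness in the mixed problem under different hypotheses, see \citet{sis}.

Section \ref{s2} sets up the notation and two tools. In Section \ref{s3} we take up the first problem of Rosakis, where $S=DW$ is the Piola stress of the stored energy $W$, and $n$ is the outer unit normal.

\begin{problemA}
For a tensor $F_0$ with positive determinant, determine all classical equilibria $y$ such that
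\[ y=F_0x \ \text{ on }\cD,\qquad S(\nabla y)n=S(F_0)n \ \text{ on }\cL. \]
\end{problemA}

The main theorem \citep[Proposition 4.3]{r} states that, for a class of isotropic materials and states $F_0$, the only solution is $y=F_0x$. It is Theorem \ref{main} in Section \ref{s4}. In the original proof, the only one known to us, Green's Identity shows that a solution has constant stress $S_0=S(F_0)$ and constant principal stretches. The long part is to deduce that $y$ is affine. This is done for $N=2,3$ in four cases, according to the number of vanishing principal stresses, with a different argument for each.

We keep the reduction and replace the four cases by one observation. Constant stress places $\Delta y$ in the null space of $S_0^T$. On that null space, $(\nabla y)^T$ is a fixed multiple of $(\cof\nabla y)^T$, so by Piola's identity $\Delta y$ is also orthogonal to it. Hence $\Delta y=0$, whatever the rank of $S_0$ and the dimension (Lemma \ref{rigid}). For $S_0=0$ this is the familiar proof that a gradient with values in the rotations is constant, which goes back to \citet{re}; see \citet{fjm}.

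In Section \ref{s5} we turn to pressure loads. Let $\varphi(J)=W(J^{1/N}I)$.

\begin{problemB}
For a number $J_0>0$, determine all classical equilibria $y$ such that
\[ y=J_0^{1/N}x \ \text{ on }\cD,\qquad S(\nabla y)n=\varphi'(J_0)(\cof\nabla y)n \ \text{ on }\cL. \]
\end{problemB}

Section \ref{s6} compares the two proofs and gives examples. No result of \citet{r} is assumed. Beyond calculus and linear algebra, the proof of Theorem \ref{main} uses only the smoothness of harmonic functions and von Neumann's trace inequality.

\section{Preliminaries}\label{s2}

Let $N\ge2$, and let the body $\Omega\subset\R^N$ be the closure of a bounded connected open set. Its boundary is the disjoint union of piecewise smooth hypersurfaces $\cD\ne\emptyset$ and $\cL$. A point of $\cD$ is \emph{regular} if, near it, $\partial\Omega$ is smooth and contained in $\cD$. Almost all points of $\cD$ are regular. We write $\lp$ for the tensors with positive determinant, $A\cdot B=\operatorname{tr}(A^TB)$, $\cof F=(\det F)F^{-T}$ and $(\diver A)_i=A_{ij,j}$. Piola's identity is $\diver\cof\nabla y=0$. Throughout, $W\in C^2(\lp,\R)$.

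\begin{definition}\label{d1}
(i) $W$ is rank-one convex if
\begin{equation}\label{con} W(A)\ge W(F)+S(F)\cdot(A-F)\end{equation}
whenever $A,F\in\lp$ differ by a tensor of rank one. It is strictly rank-one convex if the inequality is then strict.

(ii) $F$ is a point of convexity of $W$ if \eqref{con} holds for all $A\in\lp$, and a point of strict convexity if the inequality is strict for $A\ne F$. The same terms apply to functions of scalars or vectors.

(iii) A classical equilibrium for $W$ is a map $y\in C^2(\inter\Omega,\R^N)\cap C^1(\Omega,\R^N)$ with $\nabla y\in\lp$ on $\Omega$ and $\diver S(\nabla y)=0$ on $\inter\Omega$.
\end{definition}

\begin{lemma}[Green's Identity; see \citealp{ks}]\label{green}
Let $y$ be a classical equilibrium for an energy $V\in C^2(\lp,\R)$. With $F=\nabla y$ and $T=DV(F)$,
\begin{equation}\label{gi}
N\int_\Omega V(F)\,dx=\int_{\partial\Omega}\bigl\{(x\cdot n)V(F)+Tn\cdot(y-Fx)\bigr\}\,dA.
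\end{equation}
\end{lemma}
\begin{proof}
Since $\diver T=0$ and $(y-Fx)_{i,j}=-F_{ij,k}x_k$, we have
\[\diver\bigl[T^T(y-Fx)\bigr]=-x\cdot\nabla[V(F)].\]
So $V(F)x+T^T(y-Fx)$ has divergence $NV(F)$. Integrate over $\Omega$.
\end{proof}

The next lemma is the key step. It is purely kinematic, and the rotations in it need not depend continuously on the point.

\begin{lemma}[Rigidity]\label{rigid}
Let $y$ be of class $C^2$ on a connected open subset of $\R^N$. Let $\lambda\in(0,\infty)^N$, $\sigma\in\R^N$ and the tensor $S_0$ be constant. Assume that (i) at each point there are rotations $Q,R$ with
\[ \nabla y=Q\diag(\lambda)R,\qquad S_0=Q\diag(\sigma)R, \]
and (ii) there is $\mu>0$ such that $\lambda_i=\mu$ whenever $\sigma_i=0$. Then $\nabla y$ is constant.
\end{lemma}
\begin{proof}
Put $F=\nabla y$ and $J=\lambda_1\cdots\lambda_N$. By (i), $S_0^TF$ is symmetric and $S_0\cdot F=\sigma\cdot\lambda$ is constant. Since $F_{ki,j}=F_{kj,i}$,
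\begin{equation}\label{in}
S_0^T\Delta y=\diver(S_0^TF)=\diver(F^TS_0)=\nabla(S_0\cdot F)=0.
\end{equation}
Now fix $v\in\ker S_0^T$. The $i$th entry of $Q^Tv$ vanishes unless $\sigma_i=0$, and $\cof F=Q\diag(J/\lambda_i)R$. So (ii) gives $F^Tv=(\mu^2/J)(\cof F)^Tv$ at every point, and
\begin{equation}\label{perp}
v\cdot\Delta y=\diver(F^Tv)=(\mu^2/J)\,v\cdot\diver\cof F=0.
\end{equation}
Thus $\Delta y$ lies in $\ker S_0^T$ and is orthogonal to it, so $\Delta y=0$. In particular $y$ is smooth. As $|F|^2=|\lambda|^2$ is constant, $0=\Delta|F|^2=2|\nabla F|^2$.
\end{proof}

\section{The Mixed Displacement/Dead-Load Problem}\label{s3}

\begin{definition}[\citealp{r}]\label{pc}
The Partition Condition holds if $x\cdot n\ge0$ on $\cD$ and $x\cdot n\le0$ on $\cL$.
\end{definition}

The following is Lemma 3.4 of \citet{r}. The estimate on $\cD$ is due to \citet{ks}, and the one on $\cL$ to Rosakis.

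\begin{lemma}\label{contact}
Assume that (i) the Partition Condition holds, (ii) $V\in C^2(\lp,\R)$ is rank-one convex, (iii) $V\ge0=V(F_0)$. Let $y$ be a classical equilibrium for $V$ with $y=F_0x$ on $\cD$ and $DV(\nabla y)n=0$ on $\cL$. Then
\[ V(\nabla y)=0,\qquad DV(\nabla y)=0\quad\text{on }\Omega. \]
If $V$ is strictly rank-one convex, then also $\nabla y=F_0$ at the regular points of $\cD$.
\end{lemma}
\begin{proof}
On $\cL$ the boundary integrand of \eqref{gi} is $(x\cdot n)V(F)\le0$. At a regular point of $\cD$ we have $F=F_0+a\otimes n$ for some vector $a$, hence $y-Fx=-(x\cdot n)a$. There the integrand is
\[ (x\cdot n)\bigl[V(F)+T\cdot(F_0-F)\bigr]\le(x\cdot n)V(F_0)=0 \]
by (i) and (ii). So $\int_\Omega V(F)\,dx\le0$. By (iii) and continuity, $F$ minimizes $V$ at every point of $\Omega$, which gives the first two claims. Finally, $DV(F_0)=0$, so strict rank-one convexity and $V(F_0+a\otimes n)=0$ force $a=0$.
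\end{proof}

For Problem A we always take
\begin{equation}\label{V}
V(F)=W(F)-W(F_0)-S_0\cdot(F-F_0),\qquad S_0=S(F_0).
\end{equation}
Then $DV=S-S_0$, and $V$ inherits (strict) rank-one convexity from $W$. Every solution of Problem A satisfies the conditions on $y$ in Lemma \ref{contact}. Since $\cD\neq\emptyset$, uniqueness follows once $\nabla y=F_0$ on $\Omega$. Propositions 3.5 and 3.6 of \citet{r} are now immediate.

\begin{proposition}\label{aniso}
Assume that (i) the Partition Condition holds, (ii) $W$ is rank-one convex, (iii) either $F_0=I$ and the set of minimizers of $W$ is the rotation group, or $F_0$ is a point of strict convexity of $W$. Then Problem A has no solution other than $y=F_0x$.
\end{proposition}
\begin{proof}
Under either alternative $V\ge0$, so $V(\nabla y)=0$ by Lemma \ref{contact}. Under the second, this says that $\nabla y=F_0$. Under the first, $\nabla y$ is a rotation at each point, and it is constant by Lemma \ref{rigid} with $\lambda=(1,\dots,1)$, $\sigma=0$, $S_0=0$. This rotation fixes the tangent hyperplane at a regular point of $\cD$, so it is $I$.
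\end{proof}

\section{Isotropic Materials}\label{s4}

Let $\lambda(F)$ list the singular values of $F$ in nondecreasing order. Isotropy means that $W(F)=\Phi(\lambda(F))$ with $\Phi$ symmetric on $(0,\infty)^N$. Write $\Phi_i=\partial\Phi/\partial\lambda_i$. For rotations $Q,R$ we have the usual formula
\begin{equation}\label{rep}
S\bigl(Q\diag(\lambda)R\bigr)=Q\diag\bigl(D\Phi(\lambda)\bigr)R.
\end{equation}
Indeed, $W(QFR)=W(F)$, and $S(\diag\lambda)$ is diagonal because $W$ is invariant under conjugation by diagonal matrices with entries $\pm1$.

We need two known inequalities, and include their proofs. For the first, see \citet[Lemma 1.3]{r97} and \citet[Proposition 18.3.2]{s}. We derive it from the inequality of \citet{vn}: for any real square matrices of the same size, $A\cdot B\le\lambda(A)\cdot\lambda(B)$.

\begin{lemma}\label{trace}
Let $S_0=Q_0\diag(\sigma)R_0$, where $Q_0,R_0$ are rotations, $\sigma_1\le\dots\le\sigma_N$ and $\sigma_1+\sigma_2\ge0$. Then $S_0\cdot F\le\sigma\cdot\lambda(F)$ for all $F\in\lp$.
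\end{lemma}
\begin{proof}
Replacing $F$ by $Q_0^TFR_0^T$, we may take $S_0=\diag(\sigma)$. Let $\lambda=\lambda(F)$, let $R$ be the rotation in the polar decomposition of $F$, and put $d_i=1-R_{ii}\ge0$. The ordered singular values of $S_0$ are $|\sigma_1|,\sigma_2,\dots,\sigma_N$. Those of $F-\lambda_1R$ are $\lambda_i-\lambda_1$, the first being zero. By von Neumann's inequality,
\[ S_0\cdot F\le\lambda_1S_0\cdot R+\sum_i\sigma_i(\lambda_i-\lambda_1)=\sigma\cdot\lambda-\lambda_1\,\sigma\cdot d. \]
Changing the sign of the first row of $R$ gives an orthogonal matrix with determinant $-1$. It has the eigenvalue $-1$, so its trace is at most $N-2$; that is, $d_1\le d_2+\dots+d_N$. As $\sigma_2\ge0$, we get $\sigma\cdot d\ge(\sigma_1+\sigma_2)d_1\ge0$.
\end{proof}

\begin{lemma}[Baker--Ericksen inequalities]\label{be}
If $W$ is isotropic and strictly rank-one convex, then $\lambda_i>\lambda_j$ implies $\lambda_i\Phi_i(\lambda)>\lambda_j\Phi_j(\lambda)$.
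\end{lemma}
\begin{proof}
By symmetry take $i=1$, $j=2$, and write $\lambda_1=me^s$, $\lambda_2=me^{-s}$ with $s>0$. The function $g(t)=W(\diag(m,m,\lambda_3,\dots,\lambda_N)+t\,e_1\otimes e_2)$ is even and strictly convex, so $g'(t)>0$ for $t>0$. The determinant and norm of the leading $2\times2$ block show that
\[g(2m\sinh s)=\Phi(me^s,me^{-s},\lambda_3,\dots,\lambda_N).\]
Differentiate with respect to $s$.
\end{proof}

Following \citet{r}, we call a point of convexity of $\Phi$ \emph{isolated} if $\Phi$ is strictly convex near it.

\begin{theorem}\label{main}
Let $N\ge2$, let $W$ be isotropic, and put $\lambda^0=\lambda(F_0)$, $\sigma=D\Phi(\lambda^0)$. Assume that (i) the Partition Condition holds, (ii) $W$ is strictly rank-one convex, (iii) $\lambda^0$ is an isolated point of convexity of $\Phi$, (iv) $\sigma_i+\sigma_j\ge0$ for $i\ne j$. Then Problem A has no solution other than $y=F_0x$.
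\end{theorem}
\begin{proof}
By (iii), the function
\[ \Psi(\lambda)=\Phi(\lambda)-\Phi(\lambda^0)-\sigma\cdot(\lambda-\lambda^0) \]
is nonnegative and has an isolated zero at $\lambda^0$. Exchanging two entries of $\lambda^0$ gives $\Psi$ the value $(\sigma_i-\sigma_j)(\lambda^0_i-\lambda^0_j)$, which is therefore nonnegative. By symmetry, $\sigma_i=\sigma_j$ if $\lambda_i^0=\lambda_j^0$. Hence $\sigma_1\le\dots\le\sigma_N$. By \eqref{rep}, $S_0\cdot F_0=\sigma\cdot\lambda^0$, and in view of (iv) Lemma \ref{trace} applies to $S_0$. So the energy \eqref{V} satisfies
\[ V(F)=\Psi(\lambda(F))+\bigl[\sigma\cdot\lambda(F)-S_0\cdot F\bigr]\ge\Psi(\lambda(F))\ge0. \]

Let $y$ be a solution. Lemma \ref{contact} gives $\Psi(\lambda(\nabla y))=0$ and $S(\nabla y)=S_0$ on $\Omega$, and $\nabla y(z)=F_0$ at a regular point $z\in\cD$. The continuous function $\lambda(\nabla y)$ maps the connected set $\Omega$ into the zero set of $\Psi$, and takes the isolated value $\lambda^0$ at $z$. Thus $\lambda(\nabla y)=\lambda^0$ on $\Omega$.

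Lemma \ref{rigid} now applies on $\inter\Omega$. Its hypothesis (i) follows from \eqref{rep}. Its hypothesis (ii) follows from Lemma \ref{be}, since $\sigma_i=\sigma_j=0$ excludes $\lambda_i^0\ne\lambda_j^0$. So $\nabla y$ is constant, and equal to $\nabla y(z)=F_0$.
\end{proof}

\section{The Mixed Displacement/Cauchy-Pressure Problem}\label{s5}

Call a tensor \emph{conformal} if it is a positive multiple of a rotation. The next lemma is due to \citet{mi}, who assumes growth conditions on $W$. In the present setting it follows from Lemma \ref{be} without them.

\begin{lemma}\label{mizel}
If $W$ is isotropic and strictly rank-one convex, then $W(F)\ge\varphi(\det F)$, with equality only for conformal $F$.
\end{lemma}
\begin{proof}
Equality holds for conformal $F$. Otherwise $\lambda_i(F)=\delta e^{a_i}$ with $\delta^N=\det F$, $\sum a_i=0$ and $a\ne0$. Let $h(t)=\Phi(\delta e^{ta_1},\dots,\delta e^{ta_N})$, and evaluate $\tau_i=\lambda_i\Phi_i$ along this path. For $t>0$, Lemma \ref{be} gives
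\[ h'(t)=\sum_ia_i\tau_i=\frac1N\sum_{i<j}(a_i-a_j)(\tau_i-\tau_j)>0. \]
Hence $W(F)=h(1)>h(0)=\varphi(\det F)$.
\end{proof}

We also use a classical fact: a $C^1$ map of an open subset of $\R^N$ with conformal gradient is real analytic. For $N=2$ it is holomorphic, and for $N\ge3$ it is locally a M\"obius transformation \citep{h}. The rest of the argument follows \citet[Proposition 5.3]{r}.

\begin{proposition}\label{press}
Let $W$ be isotropic. Assume that (i) the Partition Condition holds, (ii) $W$ is strictly rank-one convex, (iii) $J_0$ is a point of convexity of $\varphi$. Then Problem B has no solution other than $y=J_0^{1/N}x$.
\end{proposition}
\begin{proof}
Put $F_0=J_0^{1/N}I$, $p=\varphi'(J_0)$ and
\[ V(F)=W(F)-\varphi(J_0)-p(\det F-J_0). \]
By (iii) and Lemma \ref{mizel}, $V\ge0=V(F_0)$, and every zero of $V$ is conformal. The determinant is affine on rank-one lines, so $V$ is strictly rank-one convex. Since $DV(F)=S(F)-p\cof F$, Piola's identity shows that Lemma \ref{contact} applies to any solution $y$. Thus $\nabla y$ is conformal on $\Omega$, and equals $F_0$ at the regular points of $\cD$.

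Take a small open ball $B$ about such a point, and set $y=F_0x$ on $B\setminus\Omega$. The extended map is $C^1$ with conformal gradient on the connected open set $B\cup\inter\Omega$. It is therefore analytic, and it agrees with $F_0x$ on an open subset, hence everywhere.
\end{proof}

\section{Remarks and Examples}\label{s6}

\subsection{Comparison with the Original Proof}

The reduction to constant stress and stretches is that of \citet{r}. So are the final use of $\Delta|F|^2$ and the relation $S_0^T\Delta y=0$, which he obtains from the Eshelby tensor. That relation settles his first case, where $S_0$ is invertible. His other three cases rest, respectively, on:
\begin{itemize}
\item uniqueness of the polar decomposition of a tensor of rank two;
\item showing that the Cauchy--Green tensor is divergence free;
\item Liouville's theorem on rotation-valued gradients.
\end{itemize}
The single identity \eqref{perp} replaces all three. We also need neither \v{S}ilhav\'y's characterization of the points of convexity of $W$, nor a second use of the Eshelby tensor. The same proof covers $N\ge4$. It uses local strict convexity of $\Phi$ only to know that $\lambda^0$ is an isolated zero of $\Psi$.

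\subsection{The Role of the Rigidity Lemma}

Lemma \ref{contact} alone does not give Theorem \ref{main}, even when the load is nonzero. Let $N=2$, $W(F)=|F|^2/2+1/\det F$ and $F_0=\diag(1/s,s)$ with $s>1$. Then $\Phi$ is strictly convex and $S_0=(s-1/s)\diag(-1,1)$, so hypotheses (ii)--(iv) of the theorem hold. Since $QS_0Q=S_0$ for every plane rotation $Q$, the energy $V$ vanishes on the whole circle of tensors $QF_0Q$.

Hypothesis (ii) of Lemma \ref{rigid} cannot be dropped. In the punctured plane, let $y(x)=Q(\log|x|)x$, where $Q(\theta)$ is the rotation through $\theta$. Its gradient $Q(I+e_\theta\otimes e_r)$ has constant, unequal singular values. So hypothesis (i) holds with $S_0=0$, but $y$ is not affine.

Nor can constant stretches be dispensed with in that lemma. \citet{smmn} exhibit isotropic, strictly rank-one convex energies for which non-affine conformal maps are stress free.

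\end{document}
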